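# Convergence of entropic JKO schemes for non-gradient systems: a universal cost and sharp mesh conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variational schemes of JKO type have been built for several non-gradient equations, one cost function at a time. In practice their entropic regularisations are solved by matrix scaling on a grid. It has been open how to obtain the cost from the equation, and whether the fully discrete schemes converge. We answer both questions for non-linear drift-diffusion equations with smooth coefficients and a variable, arbitrarily degenerate diffusion matrix.

The main result is that a one-step consistency condition implies strong $L^1$ convergence, for any cost and any mesh. For translation invariant costs the condition is also necessary. We deduce that the Freidlin–Wentzell action is an admissible cost for every such equation. For time step $h$, regularisation $\varepsilon=o(h)$ and grid spacing $\delta$, the sharp mesh condition is $\delta=o(h+\sqrt\varepsilon)$ for quadratic costs, and $\delta=o(h+\varepsilon/h)$ for the best translation invariant cost. Applications include the non-linear Kramers and Kolmogorov equations.

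## 1. Introduction

Jordan, Kinderlehrer and Otto [17] discovered that the Fokker–Planck equation can be solved by repeatedly minimising the free energy plus a squared Wasserstein distance to the previous step. Many equations are not gradient flows, but still have the form

$$\partial_t\rho=\mathscr L^*\rho:=\operatorname{div}(b\rho)+\operatorname{div}\Big(\rho A\nabla\frac{\delta\mathcal F}{\delta\rho}\Big),\qquad \mathcal F(\rho)=\int\big(f\rho+u(\rho)\big). \tag{1.1}$$

Here $b$ is a vector field and $A$ may be singular. The standard example is the Kramers equation.

**Variational schemes for non-gradient systems.** For the Kramers equation [15, 10] and for Kolmogorov chains [11], the squared distance can be replaced by a cost $c$ depending on the time step $h$. Adams, Duong and dos Reis [1] combined this idea with the entropic regularisation of [23, 8], and studied the scheme

$$\rho^n=\operatorname*{argmin}_\rho\ \frac1{2h}\min_{\gamma\in\Pi(\rho^{n-1},\rho)}\Big\{\int c\,d\gamma+\varepsilon H(\gamma)\Big\}+\mathcal F(\rho), \tag{1.2}$$

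where $\Pi$ is the set of couplings and $H$ is the entropy. They left two questions open.

1. Is there a general rule that produces the cost from the generator?
2. Does the scheme that is actually computed, namely (1.2) on a grid, converge, and under which CFL-type condition?

**Contributions.** Throughout, $\varepsilon=o(h)$, and $\varepsilon=0$ is allowed.

(i) *Consistency implies convergence* (Theorem 2.5). The criterion concerns a single step and does not involve the free energy. The cost need only be lower semi-continuous, the mesh is arbitrary, and $A$ may be variable and degenerate. The whole sequence converges in $L^1$, locally uniformly in time, and the limit does not depend on the scheme.

(ii) *An equivalence theorem* (Theorem 2.6). For translation invariant costs, convergence is equivalent to consistency, and to the pointwise convergence of one explicit convex function.

(iii) *A universal cost* (Theorem 3.1). The unregularised scheme built on the Freidlin–Wentzell action always converges. No ellipticity or bracket condition is needed.

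(iv) *Sharp mesh conditions* (Theorems 3.3 and 3.5). On lattices of spacing $\delta$ that are preserved by the free transport, quadratic costs converge exactly when $\delta=o(h+\sqrt\varepsilon)$. With a better cost, every equation (1.1) can be solved when $\delta=o(h+\varepsilon/h)$. No translation invariant cost improves on this.

**Comparison with the existing literature.** The theorem of [1] concerns constant $A$, continuous space and $\varepsilon|\log\varepsilon|=O(h^2)$. Its compactness argument uses a bound on the full gradient of a power $\rho^m$. Such a bound cannot hold for every singular $A$: for $A=0$ and $b=0$ it would force $\rho_0^m\in BV$. Strong convergence of an unregularised scheme for the non-linear kinetic equation was recently proved in [7]. Non-degenerate Lagrangian costs and general smooth costs are treated in [13, 24].

For gradient flows in continuous space, [4] reached the range $\varepsilon=o(h)$ and showed that $\varepsilon\sim h$ changes the equation. Rates are given in [3]. For gradient flows on a regular grid with $\varepsilon=0$, Hraivoronska and Santambrogio [14] found the sharp condition $\delta=o(h)$, and left aside the combination of a grid with regularisation. That combination is studied at a fixed time step in [21].

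The proof avoids compactness estimates for the scheme. It starts from the comparison principles of Jacobs, Kim and Tong [16] and of Léger and Sylvestre [20]. We make the exchange argument of [20] quantitative, with an error that is *linear* in the failure of optimality. The error is then controlled by averaging over shifts of the chemical potential, a device related to [22].

Comparison with smooth functions follows the ideas of Bénilan [6] and of Barles and Souganidis [5]. The smooth functions come from a variant of the gradient estimate in [26]. The Hamiltonians in Theorem 2.6 are those of large deviation theory [12].

**Outlook for future work.** Our coefficients are smoother than those of [1], and we work on the whole space. We do not treat interaction terms or general GENERIC systems, and we do not prove uniqueness among all weak solutions. On lattices not preserved by the free transport, our condition loses a logarithm, and we do not claim that it is necessary for each given $\varepsilon$.

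**Organisation of the paper.** Section 2 states the abstract results and Section 3 applies them. Section 4 proves well-posedness of the scheme and Section 5 proves the main results. The appendices contain two lemmas on lattice sums and the verification of the examples.

## 2. Main Results

### 2.1 Notation

We write $\langle x\rangle=(1+|x|^2)^{1/2}$, and $|z|_S^2=z\cdot S^{-1}z$ for a positive definite matrix $S$. The class $\mathcal D$ consists of the smooth functions and vector fields whose derivatives of order at least one are all bounded. We fix a cut-off $\chi\in C_c^\infty(B_2;[0,1])$ equal to $1$ on $B_1$.

A *mesh* is a Borel map $\iota:\mathbb R^d\to\mathbb R^d$ which either is the identity, or has a locally finite image and fibres of positive volume. The fibres are called cells. We put $X=\iota(\mathbb R^d)$ and $\Lambda=\iota_\#\mathrm{Leb}$. When $X$ is a lattice, the cells are translates of one another. For a rectangular grid they are the centred boxes.

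Densities on $X$ are taken with respect to $\Lambda$ and are identified with the corresponding measures. We set

$$M(\rho)=\int\langle x\rangle\,d\rho,\qquad H(\rho)=\int\rho\log\rho\,d\Lambda,\qquad U(\rho)=\int u(\rho)\,d\Lambda,$$

with $H=U=+\infty$ if there is no density. For a Markov kernel $P=(P_x)_{x\in X}$ and a function $a$, we write $aP=\int a(x)P_x\,\Lambda(dx)$. A pointwise bound on $aP$ includes the assertion that it has a density.

### 2.2 The abstract framework and the main results

**Assumption 2.1 (Coefficients).** We have $b,f\in\mathcal D$ and $A=\sigma\sigma^T$ with $\sigma\in C_b^\infty(\mathbb R^d;\mathbb R^{d\times d'})$. The pressure $p\in C^\infty(0,\infty)$ satisfies $p'>0$ and, for some $m\ge1$,

$$0<p(s)\le C(s+s^m)\quad(s>0),\qquad p(s)\ge s^m/C\quad(s\ge1).$$

The internal energy is $u(s)=s\int_1^sp(r)r^{-2}\,dr$.

This includes linear diffusion and all porous medium exponents. With $\hat b=b+A\nabla f$, equation (1.1) reads

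$$\partial_t\rho=\operatorname{div}(\hat b\rho)+\operatorname{div}(A\nabla p(\rho)).$$

The function $u$ is strictly convex and superlinear. It satisfies $su'-u=p$ and $u(s)\ge-Cs\log_+(1/s)$. The assumption also gives, for probability densities $\rho$,

$$p(2s)+u(2s)_+\le C\big(s+u(s)_+\big),\qquad \int u(\rho)_-\,d\Lambda\le\tfrac12M(\rho)+C. \tag{2.1}$$

A *scheme* is a sequence $(h_k,\varepsilon_k,\iota_k,c_k)$ in which each cost $c_k:X_k^2\to[0,\infty]$ is lower semi-continuous, and

$$h_k\to0,\qquad 0\le\theta_k:=\frac{\varepsilon_k}{2h_k}\to0,\qquad \sup|\iota_k-\mathrm{id}|\to0.$$

We usually omit $k$. For a Lipschitz function $\psi$ and a probability measure $\pi$ on $X$ with finite first moment, define

$$\mathcal J_x(\pi,\psi)=\int\Big(\frac{c(x,y)}{2h}+\psi(y)\Big)\pi(dy)+\theta H(\pi),\qquad Q\psi(x)=\inf_\pi\mathcal J_x(\pi,\psi).$$

The entropy is omitted if $\theta=0$. In that case $Q\psi(x)=\inf_y\{c/2h+\psi\}$. If $\theta>0$, then $Q\psi(x)=-\theta\log\int e^{-(c/2h+\psi)/\theta}\,\Lambda(dy)$. The *excess* of $\pi$ is

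$$\mathcal E_x(\pi,\psi)=\mathcal J_x(\pi,\psi)-Q\psi(x)\ge0 .$$

Let $\rho^0$ consist of the cell averages of $\rho_0$. We set $\rho^n=\rho^{n-1}P^n$, where $P^n$ minimises

$$\int\mathcal E_x(P_x,f)\,\rho^{n-1}(dx)+U(\rho^{n-1}P) \tag{2.2}$$

among kernels with $M(\rho^{n-1}P)<\infty$. Disintegrating $\gamma$ shows that this is (1.2), up to a term depending only on $\rho^{n-1}$. On a grid it is the problem solved by the scaling algorithm in [1]. The interpolation is

$$\rho_k(t,x)=\rho_k^{\lfloor t/h_k\rfloor}(\iota_kx).$$

**Definition 2.2 (Weak solutions and convergence).** A *weak solution* is a curve of probability densities $\rho\in C([0,\infty);L^1)$ that solves (1.1) in distributions, with $M(\rho(t))+\|p(\rho(t))\|_{L^1}$ locally bounded.

A scheme is *convergent* for $(b,A)$ if the following holds for all $f,p$ as in Assumption 2.1 and all probability densities $\rho_0$ with $M(\rho_0),U(\rho_0)<\infty$. The scheme is well defined for large $k$, and there is a weak solution $\rho$ with $\rho(0)=\rho_0$ such that

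$$\sup_{t\le T}\|\rho_k(t)-\rho(t)\|_{L^1}\to0\qquad\text{for every }T .$$

For $K\in\mathbb N$, let $\mathcal D_K=\{\psi\in\mathcal D:\|\nabla\psi\|_{C^3}\le K\}$. Let $\mathcal A_K$ be the set of smooth functions $a$ that satisfy $\|a\|_{C^3}\le K$ and are constant outside $B_K$.

**Definition 2.3 (Consistency).** A scheme is *consistent* with $(b,A)$ if for every $K$ there are $C$ and $\omega_k\to0$ with the following property. For large $k$ and every $\psi\in\mathcal D_K$, the function $Q\psi$ is finite and there is a kernel $P^\psi$ such that

- **(C1)** $\mathcal E_x(P^\psi_x,\psi)\le\omega_kh$;
- **(C2)** $\big|aP^\psi-a-h\operatorname{div}\big(a(b+A\nabla\psi)\big)\big|(y)\le\omega_kh\langle y\rangle$ for all $a\in\mathcal A_K$;
- **(C3)** $1P^\psi\le1+Ch$ and $M(P_x^\psi)\le(1+Ch)\langle x\rangle$.

**Remark 2.4.** Consistency says that, in a prescribed smooth potential, some nearly optimal move transports smooth densities with the correct velocity.

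Only countably many $K$ occur, so diagonal arguments are available. Suppose that for each $j$ we have costs and kernels satisfying (C1)–(C3), with $C$ independent of $j$ and with $\limsup_k\omega_k\to0$ as $j\to\infty$. Letting $j$ grow slowly enough with $k$ then gives a consistent scheme.

**Theorem 2.5 (Convergence).** *Every consistent scheme is convergent. The limit depends only on equation (1.1) and on $\rho_0$, and $\rho_0\mapsto\rho(t)$ is a contraction in $L^1$.*

We call a scheme *translation invariant* if $X$ is $\mathbb R^d$ or a lattice and $c(x,y)$ depends only on $y-x$. Put $\ell_q(x)=q\cdot x$ and

$$\mathcal H_k(q)=\frac{Q0(0)-Q\ell_q(0)}{h}.$$

This function of $q$ is convex.

**Theorem 2.6 (Equivalence).** *Let $b$ and $A$ be constant. For a translation invariant scheme the following are equivalent:*

1. *the scheme is convergent;*
2. *the scheme is consistent;*
3. *$\mathcal H_k(q)\to\mathcal H(q):=b\cdot q+\frac12q\cdot Aq$ for every $q\in\mathbb R^d$.*

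## 3. Concrete Problems

The results of this section are proved in Appendix B.

### 3.1 A cost for every generator

**Theorem 3.1.** *Let $b,\sigma$ satisfy Assumption 2.1, and take $\iota=\mathrm{id}$ and $\varepsilon=0$. The scheme with cost*

$$c(x,y)=h\inf\Big\{\int_0^h|\alpha|^2\,dt:\ \dot\xi=-b(\xi)+\sigma(\xi)\alpha,\ \xi(0)=x,\ \xi(h)=y\Big\} \tag{3.1}$$

*is consistent, and hence convergent.*

Formula (3.1) contains the cost of [17] and the large deviation costs of [10, 11]. In general it is discontinuous and takes the value $+\infty$.

### 3.2 Quadratic costs on a mesh

Consider

$$c_k(x,y)=\big|G_k^{-1}(y-L_kx)+h_k\beta(x)\big|^2_{S(x)}. \tag{3.2}$$

**Assumption 3.2.** The matrices $G_k$ are invertible, $G_k\to G_\infty$, $(I-L_k)/h_k\to B$, and $G_k^{-1}L_kG_k$ is bounded. The field $S\in C_b^\infty$ is uniformly positive definite, $\beta\in\mathcal D$, and $|\beta||\nabla S|$ is bounded.

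The associated coefficients are $b=Bx+G_\infty\beta$ and $A=G_\infty SG_\infty^T$. We measure the mesh in the geometry of the cost:

$$r_k=\sup_x|G_k^{-1}(\iota_kx-x)|.$$

A lattice is *invariant* if $L_kX_k=X_k$.

**Theorem 3.3.** *Under Assumption 3.2, the scheme is consistent, and hence convergent, in each of the following cases:*

1. *the mesh is arbitrary and $r=o(h)$;*
2. *$X$ is a lattice and $r=o\big(h+\sqrt{\varepsilon/|\log h|}\big)$;*
3. *$X$ is an invariant lattice and $r=o(h+\sqrt\varepsilon)$.*

*Conversely, let $\beta=0$, let $S$ be constant, and let $X=\prod_i\delta_i\mathbb Z$ be invariant. If the scheme is convergent, then $\delta_i=o(h+\sqrt\varepsilon)$ for each $i$ such that $A_{ii}>0$ and $(L_kx)_i\equiv x_i$.*

This covers all the explicit costs of [1].

*Non-linear diffusion.* For constant non-singular $A$, take $L=G=I$, $S=A$ and $\beta=b$. Every lattice is invariant. In particular, the scheme of [23, 8] on $\delta\mathbb Z^d$ is convergent **if and only if** $\delta=o(h+\sqrt\varepsilon)$. For singular $A$, the cost $|y-x|^2_{A+hI}$ corresponds to $G=(A+hI)^{1/2}$ and $S=I$.

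*The non-linear Kramers equation.* For a potential $g$ with $\nabla g\in\mathcal D$, the cost

$$|v'-v+h\nabla g(x)|^2+12\Big|\frac{x'-x}h-\frac{v+v'}2\Big|^2 \tag{3.3}$$

has the form (3.2), with

$$L(x,v)=(x+hv,v),\quad G=\begin{pmatrix}h&0\\0&1\end{pmatrix},\quad S=\begin{pmatrix}1/3&1/2\\1/2&1\end{pmatrix},\quad\beta=\big(\tfrac12\nabla g,\nabla g\big).$$

On a grid with spacings $\delta_x,\delta_v$ we have $r\asymp\delta_v+\delta_x/h$. The grid is invariant when $h\delta_v/\delta_x\in\mathbb N$. In that case $\delta_v=o(h+\sqrt\varepsilon)$ is sufficient, and it is necessary when $g=0$.

*Degenerate diffusions of Kolmogorov type.* Let $N(x_1,\dots,x_n)=(x_2,\dots,x_n,0)$. Computing the controllability Gramian shows that the mean squared derivative cost of [11] has the form (3.2), with $\beta=0$ and

$$L=e^{hN},\qquad G=\operatorname{diag}(h^{n-1},\dots,h,1),\qquad S_{ij}=\frac1{(n-i)!\,(n-j)!\,(2n-i-j+1)}.$$

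Here $r\asymp\max_i\delta_i/h^{n-i}$. The grid with $\delta_i=h^{n-i}\delta/(n-i)!$ is invariant. On it, the scheme is convergent if and only if $\delta=o(h+\sqrt\varepsilon)$.

On an arbitrary grid, case 2 shows that (3.3) converges for a suitable $\varepsilon$ whenever $\delta_v+\delta_x/h=o\big(\sqrt{h/|\log h|}\big)$. The resulting power of $h$ for $\delta_x$ cannot be improved.

**Proposition 3.4.** *Consider (3.3) on $\delta_x\mathbb Z\times\delta_v\mathbb Z$ with $g=0$. If $\delta_v=o(\sqrt h)$ and $h^{3/2}/C\le\delta_x=o(h)$, then the scheme is not convergent.*

The proof shows that a coarse *position* grid creates oscillations of period $\delta_x/h$ in the *velocity*. This may account for the roughness of the velocity marginal observed in [1].

### 3.3 The optimal mesh condition

**Theorem 3.5.** *Let $X=\delta\mathbb Z^d$.*

1. *If $\delta=o(h+\varepsilon/h)$, then for all $b,\sigma$ as in Assumption 2.1 there are costs for which the scheme is consistent.*
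2. *If $b$ and $A\ne0$ are constant and some translation invariant scheme is convergent, then $\delta=o(h+\varepsilon/h)$.*

In particular, the choice $\varepsilon=h\sqrt\delta$ removes every restriction between $h$ and $\delta$. In the new range the cost, given in (B.5), has a sparse Gibbs kernel. It is modelled on Markov chain approximations [18]; see also the use of discrete heat kernels in [25].

## 4. Well Posedness of the Scheme

We use two elementary facts. First, by definition,

$$\mathcal E_x(\pi,\psi+\varphi)=\mathcal E_x(\pi,\psi)+\int\varphi\,d\pi+Q\psi(x)-Q(\psi+\varphi)(x). \tag{4.1}$$

Second, suppose that $1P\le\lambda$ with $\lambda\in[1,2]$. Write $\Lambda(dx)P_x(dy)=\lambda\Lambda(dy)P^*_y(dx)$, where each $P_y^*$ has mass at most one. Then $\mu P(y)=\int\lambda\mu\,dP_y^*$. Jensen's inequality and $u(0)=0$ give

$$U(\mu P)\le\frac1\lambda\int u(\lambda\mu)\,d\Lambda\le U(\mu)+(\lambda-1)\int p(2\mu)\,d\Lambda. \tag{4.2}$$

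**Proposition 4.1.** *For a consistent scheme and large $k$, problem (2.2) has a minimiser and $\rho^n$ is unique. Moreover, for $nh\le T$,*

$$M(\rho^n)+\int\big(|u(\rho^n)|+p(\rho^n)\big)\,d\Lambda\le C_T .$$

*Proof.* Use (4.1) with $\psi=f$ and $\varphi=-\langle\cdot\rangle$. Taking $\pi=P_x^{f+\varphi}$ gives $Qf-Q(f+\varphi)\le(1+Ch)\langle x\rangle$, by (C1) and (C3). Hence, for every $\pi$,

$$M(\pi)\le\mathcal E_x(\pi,f)+(1+Ch)\langle x\rangle. \tag{4.3}$$

Let $\mu=\rho^{n-1}$. By (4.2), the competitor $P^f$ gives a finite value in (2.2). By (4.3) and (2.1), the functional is bounded below, and $M(\mu P)$ is bounded along a minimising sequence. The plans $\mu(dx)P_x(dy)$ are therefore tight.

The first term of (2.2) is weakly lower semi-continuous on plans with first marginal $\mu$. Indeed, for $\theta>0$ it is a multiple of a relative entropy. For $\theta=0$ it is the integral of a non-negative Borel function that is lower semi-continuous in $y$. The functional $U$ is lower semi-continuous under a first moment bound, and it is strictly convex. Existence of a minimiser and uniqueness of $\rho^n$ follow.

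Comparison with $P^f$, together with (4.2) and (4.3), gives

$$M(\rho^n)+U(\rho^n)\le(1+Ch)M(\mu)+U(\mu)+Ch\int p(2\mu)\,d\Lambda .$$

By (2.1), for a suitable $C_0$ the quantity $M+U+C_0$ controls every term in the statement, and grows by a factor at most $1+Ch$ in each step. It is bounded at $n=0$ by Jensen's inequality. ∎

## 5. Proof of the Main Results

In Sections 5.1–5.4 the scheme is consistent.

### 5.1 A discrete optimality inequality

**Lemma 5.1.** *Let $\mu=\rho^{n-1}$, $\nu=\rho^n$ and $P=P^n$. Let $\psi\in C_b^\infty$, $\bar P=P^{f+\psi}$ and $E_z=\{u'(\nu)-\psi>z\}$. Then*

$$\int\!\!\int_{\mathbb R}\big(P_x(E_z)-\bar P_x(E_z)\big)_+\,dz\,\mu(dx)\le\int\mathcal E_x(\bar P_x,f+\psi)\,\mu(dx).$$

*Proof.* Put $\phi=u'(\nu)-\psi$. The measures $(P_x-\bar P_x)_\pm$ have a common mass $s_x$. Define

$$\Pi_x(dy,d\bar y)=s_x^{-1}\,\mathbf 1_{\{\phi(y)>\phi(\bar y)\}}\,(P_x-\bar P_x)_+(dy)\,(P_x-\bar P_x)_-(d\bar y),$$

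with $\Pi_x=0$ if $s_x=0$. Then

$$P_x(E_z)-\bar P_x(E_z)\le\Pi_x\big(\phi(\bar y)\le z<\phi(y)\big). \tag{5.1}$$

Let $\Pi^1_x,\Pi^2_x$ be the marginals of $\Pi_x$, and exchange them between the two kernels:

$$P'=P-\Pi^1+\Pi^2,\qquad\bar P'=\bar P+\Pi^1-\Pi^2 .$$

Both new kernels lie between $P\wedge\bar P$ and $P\vee\bar P$, and their sum is $P+\bar P$. The cost is linear and $s\log s$ is convex, so

$$\begin{aligned}\mathcal J_x(P'_x,f)-\mathcal J_x(P_x,f)&\le\mathcal J_x(\bar P_x,f)-\mathcal J_x(\bar P'_x,f)\\&\le\mathcal E_x(\bar P_x,f+\psi)+\int\psi\,d(\Pi_x^1-\Pi_x^2).\end{aligned} \tag{5.2}$$

The density $\nu'=\mu P'\le\nu+\mu\bar P$ has finite first moment, and it has finite energy by (2.1) and (4.2). Compare $P$ with $(1-t)P+tP'$ in (2.2), and let $t\downarrow0$. Convexity and monotone convergence give

$$\int u'(\nu)(\nu-\nu')\,d\Lambda\le\int\big(\mathcal J_x(P'_x,f)-\mathcal J_x(P_x,f)\big)\,\mu(dx). \tag{5.3}$$

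The function $\nu u'(\nu)=u(\nu)+p(\nu)$ is integrable. By (5.3) and convexity, so is $\nu'u'(\nu)$. Since $\mu\Pi^1\le\nu$ and $\mu\Pi^2\le\nu'$, we may combine (5.2) and (5.3) to obtain

$$\iint\big(\phi(y)-\phi(\bar y)\big)\,d\Pi_x\,\mu(dx)\le\int\mathcal E_x(\bar P_x,f+\psi)\,\mu(dx).$$

The left side is the integral of the right side of (5.1) with respect to $dz\,\mu(dx)$. ∎

### 5.2 Comparison with smooth functions

Write $\mathcal R[\bar\rho]=\mathscr L^*\bar\rho-\partial_t\bar\rho$. A *barrier* is a smooth positive function $\bar\rho$ on $[0,T]\times\mathbb R^d$ which, outside some ball, is independent of $x$ and satisfies $\mathcal R[\bar\rho]\le0$.

**Proposition 5.2.** *For every barrier $\bar\rho$,*

$$\limsup_{k\to\infty}\ \sup_{t\le T}\int(\rho_k(t)-\bar\rho(t))_+\,dx\le\int(\rho_0-\bar\rho(0))_+\,dx+\int_0^T\!\!\int\mathcal R[\bar\rho]_+\,dx\,dt .$$

*Proof.* Constants may depend on $\bar\rho$. For $z\in[0,1]$, define $\bar\rho_z$ by

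$$u'(\bar\rho_z)=u'(\bar\rho)+z.$$

Then $|\bar\rho_z-\bar\rho|+|\mathcal R[\bar\rho_z]-\mathcal R[\bar\rho]|\le Cz$. A superscript $n$ denotes evaluation at time $nh$.

Fix $n$, and put $\psi=u'(\bar\rho^n)$ and $\bar P=P^{f+\psi}$. For a single $K$, all the functions $f+\psi$ lie in $\mathcal D_K$ and all the functions $\bar\rho_z^n$ lie in $\mathcal A_K$. Since $\nabla u'(\bar\rho^n_z)=\nabla\psi$ for every $z$, condition (C2) gives

$$\bar\rho_z^{n-1}\bar P-\bar\rho_z^n\le h\mathcal R[\bar\rho]^n+Chz+o(h)\langle y\rangle. \tag{5.4}$$

The sets in Lemma 5.1 are $E_z=\{\rho^n>\bar\rho_z^n\}$. Since $\inf\bar\rho>0$, Proposition 4.1 gives

$$\int_{E_z}\langle y\rangle\,d\Lambda\le C. \tag{5.5}$$

Set $D_n(z)=\int(\rho^n-\bar\rho_z^n)_+\,d\Lambda$. Split $\rho^{n-1}$ into $\rho^{n-1}\wedge\bar\rho_z^{n-1}$ and a remainder of mass $D_{n-1}(z)$. This yields

$$\rho^n(E_z)\le D_{n-1}(z)+(\bar\rho_z^{n-1}\bar P)(E_z)+\int\big(P^n_x(E_z)-\bar P_x(E_z)\big)_+\,\rho^{n-1}(dx).$$

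Subtract $\bar\rho_z^n(E_z)$ and average over $z\in[0,\eta]$, where $\eta\le1$. Lemma 5.1, (C1), (5.4) and (5.5) give

$$\frac1\eta\int_0^\eta(D_n-D_{n-1})\,dz\le h\int\mathcal R[\bar\rho]^n_+\,d\Lambda+Ch\eta+\frac{o(h)}\eta .$$

Sum over $n$, and use $D_n(z)\le D_n(0)\le D_n(z)+Cz$. The function $\mathcal R[\bar\rho]_+$ is continuous and compactly supported, so its Riemann sums converge.

Replacing $\bar\rho^n\circ\iota$ by $\bar\rho(t)$ costs $o(1)$, because the two are uniformly close and $\{\rho_k(t)\ge\inf\bar\rho\}$ has bounded measure. Let $k\to\infty$ and then $\eta\to0$. ∎

### 5.3 Construction of barriers

Although the equation is degenerate, it has smooth approximate solutions with a strongly small residual.

**Proposition 5.3.** *There is $\lambda\ge1+\|\operatorname{div}\hat b\|_\infty$ with the following property. Let $w_0\in C_c^\infty$ be a probability density, and let $\kappa,T>0$. Then there is $0\le w\in C_c^\infty([0,T]\times\mathbb R^d)$ with $w(0)=w_0$ such that*

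$$\int(w(t)-se^{\lambda t})_+\le\int(w_0-s)_+\qquad\text{for all }s\ge0, \tag{5.6}$$

*and such that $\bar\rho=\kappa e^{\lambda t}+w$ satisfies*

$$\big|\mathcal R[\bar\rho]-\kappa e^{\lambda t}(\operatorname{div}\hat b-\lambda)\big|\le\kappa+g,\qquad\|g\|_{L^1}\le\kappa. \tag{5.7}$$

*In particular, $\bar\rho$ is a barrier and $\iint\mathcal R[\bar\rho]_+\le\kappa$.*

*Proof. Step 1: a viscous problem.* For $\eta\in(0,1]$, put $\hat b_\eta=\chi(\eta x)\hat b$. Its derivatives are bounded uniformly in $\eta$. Let $\lambda=1+\sup_\eta\|\operatorname{div}\hat b_\eta\|_\infty$ and $T'=T+1$. On $[0,T']$, solve

$$\partial_tw=\operatorname{div}(\hat b_\eta w)+\operatorname{div}\big(A\nabla p(\kappa e^{\lambda t}+w)\big)+\eta\Delta w,\qquad w(0)=w_0. \tag{5.8}$$

The function $0$ is a solution, and $se^{\lambda t}$ is a supersolution for $s\ge0$. So $p$ matters only on a compact subset of $(0,\infty)$, and we may modify it elsewhere.

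Equation (5.8) is then a uniformly parabolic equation in divergence form with smooth bounded coefficients. It has a solution with bounded derivatives of all orders [19, Ch. V]. Regarded as the solution of a linear equation, $w$ decays rapidly with all its derivatives. We have $0\le w\le C$, and Kato's inequality gives (5.6).

Below, constants are independent of $\eta$. The function $\mathsf d=p'(\kappa e^{\lambda t}+w)$ lies in $[1/C,C]$. Testing (5.8) with $\langle x\rangle^{d+4}w$ gives

$$\sup_t\int\langle x\rangle^{d+4}w^2+\iint\langle x\rangle^{d+4}\big(|\sigma^T\nabla w|^2+\eta|\nabla w|^2\big)\le C. \tag{5.9}$$

By the Cauchy–Schwarz inequality,

$$\|\operatorname{div}((\hat b-\hat b_\eta)w)\|_{L^1}\le C\iint_{|x|\ge1/\eta}\langle x\rangle(w+|\nabla w|)\le C\sqrt\eta. \tag{5.10}$$

*Step 2: a gradient estimate.* The function $\Xi(z)=\int_0^{|z|}\arctan s\,ds$ is comparable to $\min(|z|,|z|^2)$ and has bounded gradient. It satisfies

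$$\nabla^2\Xi\ge\frac I{1+|z|^2},\qquad\nabla^2\Xi[z,z]\le1,\qquad|z||\nabla\Xi|+|z|^2|\nabla^2\Xi|\le C\,\Xi .$$

Let $\sigma_j$ be the columns of $\sigma$. Put $Y_j=\sigma_j\cdot\nabla$, $Y_j^\dagger=\operatorname{div}(\sigma_j\,\cdot)$ and $\Sigma_j=(D\sigma_j)^T$. Commuting derivatives gives, for any smooth $q$,

$$\nabla\operatorname{div}(A\nabla q)=\sum_jY_j^\dagger\big(Y_j\nabla q+2\Sigma_j\nabla q\big)+O(|\nabla q|).$$

Set $z=\nabla w$, differentiate (5.8), and test with $\nabla\Xi(z)$. The drift contributes at most $C\int(\Xi(z)+w)$. Taking $\nabla q=\mathsf dz$, the term containing $A$ contributes at most

$$-\sum_j\int\nabla^2\Xi\big[Y_jz,\ \mathsf d\,Y_jz+p''\,(Y_jw)\,z+2\mathsf d\,\Sigma_jz\big]+C\int\Xi(z).$$

By Young's inequality for the form $\nabla^2\Xi$, this is at most $C\int(|\sigma^T\nabla w|^2+\Xi(z))$. Gronwall's lemma and (5.9) yield

$$\sup_t\int\Xi(\nabla w)+\eta\iint\frac{|\nabla^2w|^2}{1+|\nabla w|^2}\le C. \tag{5.11}$$

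*Step 3: the viscous dissipation vanishes.* Testing (5.8) with $(T'-t)w$ gives

$$\iint\Big[\frac{w^2}2+(T'-t)\Big(\mathsf d|\sigma^T\nabla w|^2+\eta|\nabla w|^2-\frac{w^2}2\operatorname{div}\hat b_\eta\Big)\Big]=\frac{T'}2\int w_0^2. \tag{5.12}$$

By (5.9), (5.11) and the Aubin–Lions lemma, $w$ converges in $L^2$ and almost everywhere along a sequence $\eta\to0$. Call the limit $w_*$. Then $\sigma^T\nabla w\rightharpoonup\sigma^T\nabla w_*$ in $L^2$, and $w_*$ solves (5.8) with $\eta=0$ and drift $\hat b$.

Let $\varrho_l$ be even mollifiers. Friedrichs' commutator lemma (see [9]) states that, for a Lipschitz field $V$ and $g\in L^2$,

$$(V\cdot\nabla g)*\varrho_l-V\cdot\nabla(g*\varrho_l)\to0\quad\text{in }L^2.$$

Test the equation for $w_*$ with $(T'-t)\,w_**\varrho_l*\varrho_l$, and apply the lemma with $V=\hat b$ and $V=\sigma_j$. This shows that $w_*$ satisfies (5.12) with $\eta=0$.

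The term $\iint(T'-t)\mathsf d|\sigma^T\nabla w|^2$ is lower semi-continuous along our sequence, and the terms without derivatives converge. Comparing the two identities gives

$$\eta\int_0^T\!\!\int|\nabla w|^2\to0. \tag{5.13}$$

*Step 4: conclusion.* The expression inside the modulus in (5.7) equals $\operatorname{div}((\hat b-\hat b_\eta)w)-\eta\Delta w$. For $\alpha>0$,

$$\eta|\Delta w|\le\alpha\eta\frac{|\Delta w|^2}{1+|\nabla w|^2}+\frac\eta\alpha|\nabla w|^2+\frac\eta\alpha .$$

Choose $\alpha$ small and then $\eta$ small. By (5.10), (5.11) and (5.13), we obtain (5.7) with $\|g\|_{L^1}\le\kappa/2$.

Finally, replace $w$ by $\chi(x/R)w$. This preserves (5.6). By rapid decay, it changes the residual by less than $\kappa/2$ in $L^1$ when $R$ is large. ∎

### 5.4 The limiting procedure

*Proof of Theorem 2.5.* Finite energy implies $\rho_0\in L^m$. Choose probability densities $w_0^j\in C_c^\infty$ converging to $\rho_0$ in $L^1\cap L^m$, and numbers $\kappa_j\to0$. Let $w^j$ and $\bar\rho^j$ be given by Proposition 5.3. They do not depend on the scheme.

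Since $\int w^j(t)\le1$, we have

$$\tfrac12\|\rho_k-w^j\|_{L^1}\le\int(\rho_k-w^j)_+\le\int(\rho_k-\bar\rho^j)_++\int\min(\rho_k,\kappa_je^{\lambda T}).$$

By Proposition 4.1, the last term is at most $\kappa_je^{\lambda T}|B_R|+C/R$ for every $R$. Proposition 5.2 therefore gives

$$\lim_{j\to\infty}\ \limsup_{k\to\infty}\ \sup_{t\le T}\|\rho_k(t)-w^j(t)\|_{L^1}=0 .$$

Hence $(w^j)$ is Cauchy in $C([0,T];L^1)$, and $\rho_k$ converges to its limit $\rho$. The bounds on $M(\rho)$ and $p(\rho)$ follow from Fatou's lemma.

If $m>1$, integrating (5.6) in $s$ gives

$$\int(e^{-\lambda t}w^j(t)-s)_+^m\le\int(w_0^j-s)_+^m.$$

So the functions $(w^j)^m$ are equi-integrable for every $m\ge1$, and $p(\bar\rho^j)\to p(\rho)$ in $L^1_{\rm loc}$. By (5.7), $\mathcal R[\bar\rho^j]\to0$ in $L^1_{\rm loc}$. Thus $\rho$ is a weak solution.

For the contraction, apply Proposition 5.2 to $\rho_k$ and to the barriers of a second initial datum, and let $j\to\infty$. ∎

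### 5.5 Proof of the equivalence theorem

We prove necessity in a form that also covers the kinetic examples.

**Lemma 5.4.** *Let $X$ be $\mathbb R^d$ or a lattice, and let $c(x,y)$ depend only on $y-L_kx$, where $L_k$ preserves $\Lambda$ and $(I-L_k)/h\to B$. Suppose that the scheme is convergent for $b=Bx+b_0$ and a constant $A$. Then*

$$\mathcal H_k(q)\to\mathcal H(q):=b_0\cdot q+\tfrac12q\cdot Aq$$

*for every $q$ fixed by all the matrices $L_k^T$.*

*Proof.* For such $q$ we have $Q\ell_q=\ell_q+Q0-h\mathcal H_k(q)$, and $Q0$ is constant. It suffices to show, for two such vectors $q,e$, that

$$\liminf_k\Delta_k\ge e\cdot\nabla\mathcal H(q),\qquad\Delta_k:=\mathcal H_k(q+e)-\mathcal H_k(q). \tag{5.14}$$

Indeed, summing (5.14) along fine partitions from $0$ to $q$, and from $q$ to $0$, gives both bounds on $\mathcal H_k(q)$.

Suppose instead that $\Delta_k\le e\cdot\nabla\mathcal H(q)-c_0$ along a subsequence, with $c_0>0$. Run the scheme with $f=\ell_q$, $p(s)=s^2$ and $\rho_0\in C_c^\infty$. Then $U\ge-1$.

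The scheme is eventually well defined for each linear potential. By convexity, $\mathcal H_k$ is therefore finite near $q$ for large $k$, and so $\mathcal J_0(\cdot,\ell_q)$ has a minimiser $\pi_q$. The kernel $\pi_q(\cdot-Lx)$ has zero excess and preserves $\Lambda$. By (4.2),

$$\int\mathcal E_x(P^n_x,f)\,\rho^{n-1}(dx)\le U(\rho^{n-1})-U(\rho^n).$$

Let $\min_\theta(s,t)=-\theta\log(e^{-s/\theta}+e^{-t/\theta})$, with the ordinary minimum for $\theta=0$. The operator $Q$ commutes with $\min_\theta$. Hence $\varphi_n=\min_\theta(\ell_e+nh\Delta_k,0)$ satisfies $Q(f+\varphi_n)=Qf+\varphi_{n-1}$. By (4.1),

$$\varphi_{n-1}(x)\le\int\varphi_n\,dP^n_x+\mathcal E_x(P^n_x,f).$$

Integrate against $\rho^{n-1}$ and sum. This gives $\int(\ell_e+nh\Delta_k)_-\,d\rho^n\le C$, with $C$ independent of $n$. By Fatou's lemma, for every $T$,

$$\int\big(\ell_e+Te\cdot\nabla\mathcal H(q)-c_0T\big)_-\,\rho(T)\le C .$$

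On the other hand, $B^Te=0$, so the weak formulation gives

$$\int\ell_e\,\rho(T)=\int\ell_e\,\rho_0-Te\cdot\nabla\mathcal H(q).$$

Together these imply that $c_0T$ is bounded independently of $T$, a contradiction. ∎

*Proof of Theorem 2.6.* Theorem 2.5 gives $2\Rightarrow1$, and Lemma 5.4 gives $1\Rightarrow3$.

Assume 3. By convexity, the functions $\mathcal H_k$ converge locally uniformly and are locally uniformly Lipschitz. For almost every $q$, the minimiser $\pi_q$ has mean $-h\nabla\mathcal H_k(q)$.

Fix $K$, and let $g(z)=C_1\min(|z|,|z|^2)$ bound the first order Taylor remainders of all $\psi\in\mathcal D_K$. Put

$$\mathbb L_q(g)=Q\ell_q(0)-Q(\ell_q-g)(0).$$

This is at least $\int g\,d\pi_q$, and it equals $\theta\log\int e^{g/\theta}d\pi_q$ when $\theta>0$. We claim that

$$\mathbb L_q(g)=o(h)\quad\text{locally uniformly in }q. \tag{5.15}$$

Let $R=2C_1\sqrt d$. The bounds on $\mathcal H_k$ give $\mathbb L_q(\pm Rz_i)\le Ch$.

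If $\theta\le h$, use $g\le C_1h^{3/2}+(R\max_i|z_i|-2C_1h^{3/4})_+$. This gives

$$\mathbb L_q(g)\le C_1h^{3/2}+\theta\log\big(1+2d\,e^{(Ch-2C_1h^{3/4})/\theta}\big)=o(h),$$

where the last term is absent for $\theta=0$. If $\theta>h$, use $e^{g/\theta}-1\le C\theta\sum_i(\cosh(Rz_i/\theta)-1)$. This gives $\mathbb L_q(g)\le C\theta h$, and proves (5.15).

Let $\varrho$ be an even mollifier supported in $B_{1/j}$, and define

$$P_x^\psi=\int\varrho(q-\nabla\psi(x))\,\pi_q(\cdot-x)\,dq .$$

By (5.15), $Q\psi\ge\psi-h\mathcal H_k(\nabla\psi)-o(h)$. By (5.15) and convexity of $\mathcal J_x$,

$$\mathcal J_x(P^\psi_x,\psi)\le\psi(x)-h\mathcal H_k(\nabla\psi(x))+Ch/j+o(h).$$

So the excess is at most $Ch/j+o(h)$. For fixed $j$, Taylor expansion and (5.15) also give, uniformly in space,

$$aP^\psi=\int\big(a\,\varrho(q-\nabla\psi)\big)*\pi_q\,dq=a+h\operatorname{div}\big(a\,(\varrho*\nabla\mathcal H_k)(\nabla\psi)\big)+o(h).$$

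Since $\nabla\mathcal H$ is affine, $\varrho*\nabla\mathcal H_k\to\nabla\mathcal H$ in $C^1_{\rm loc}$. This proves (C2) and the first part of (C3). The second part follows by expanding $\langle x+z\rangle$. Remark 2.4 completes the proof. ∎

## Appendix A. Gaussian sums over lattices

The following lemmas use standard Poisson summation arguments; compare [2]. Let $N_S$ be the probability density proportional to $e^{-|\xi|_S^2}$, where $S$ ranges over a compact convex set of positive definite matrices. For a lattice $\Gamma$ with dual lattice $\Gamma^*$, put

$$\mathcal S_\zeta F=\operatorname{covol}(\Gamma)\sum_{\xi\in\zeta+\Gamma}F(\xi).$$

**Lemma A.1.** *Let $\Gamma$ have covering radius at most $\tau\le1$, and let $F$ be a polynomial times $N_S$. Then $|\mathcal S_\zeta F-\int F|\le Ce^{-1/(C\tau^2)}$. If $F$ is odd, then also $|\mathcal S_\zeta F|\le Ce^{-1/(C\tau^2)}|\zeta|$.*

*Proof.* For $0\ne\xi^*\in\Gamma^*$, the point $\xi^*/(2|\xi^*|^2)$ is at distance at least $1/(2|\xi^*|)$ from $\Gamma$. So the points of $\Gamma^*$ are $1/(2\tau)$-separated. The Fourier transform of $F$ has Gaussian decay, and Poisson summation gives the first claim.

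If $F$ is odd, then $\mathcal S_0F=0$. Apply the first claim to $\nabla F$. ∎

**Lemma A.2.** *Let $e$ be a unit vector with $e\cdot\Gamma=\delta\mathbb Z$, and let $\varepsilon\le K\delta^2$. Put*

$$\vartheta(s)=\sum_{\xi\in\Gamma}e^{-|\xi+se|^2/\varepsilon},\qquad\Psi(s)=-\varepsilon\log\frac{\vartheta(s)}{\vartheta(0)},$$

*with $\Psi(s)=\operatorname{dist}(se,\Gamma)^2$ if $\varepsilon=0$. Then $\Psi(s)\ge c_Ks^2$ for $|s|\le\delta/4$, where $c_K>0$.*

*Proof.* Scale so that $\delta=1$. The case $\varepsilon=0$ is clear.

Summing by layers gives $\vartheta(s)=\sum_jw_je^{-(j+s)^2/\varepsilon}$. Here $w_j=w_{-j}\le w_0$, by Poisson summation in $e^\perp$. For $\varepsilon$ below an absolute constant $\varepsilon_0$,

$$e^{s^2/\varepsilon}\frac{\vartheta(s)}{\vartheta(0)}\le1+\sum_{j\ne0}e^{-j^2/\varepsilon}\Big(\cosh\frac{2js}\varepsilon-1\Big)\le1+\frac{2s^2}{\varepsilon^2}\sum_{j\neq0}j^2e^{-j^2/2\varepsilon}\le1+\frac{s^2}{2\varepsilon}.$$

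Hence $\Psi(s)\ge s^2/2$.

Now let $\varepsilon_0\le\varepsilon\le K$. Poisson summation gives $\vartheta(s)/\vartheta(0)=\mathbb E\cos(2\pi s\,e\cdot\xi^*)$, where $\xi^*\in\Gamma^*$ has weights proportional to $e^{-\pi^2\varepsilon|\xi^*|^2}$. Since $e\in\Gamma^*$, we may condition on the coset of $\xi^*$ modulo $\mathbb Ze$. This shows that the probability of $1\le|e\cdot\xi^*|\le2$ is bounded below in terms of $K$. Therefore $\vartheta(s)/\vartheta(0)\le1-c_K's^2$. ∎

## Appendix B. Verification for the examples

Throughout, $\psi\in\mathcal D_K$, $a\in\mathcal A_K$ and $V=b+A\nabla\psi$.

### B.1 The Freidlin–Wentzell cost

*Proof of Theorem 3.1.* The cost is lower semi-continuous, by weak compactness of the controls in $L^2$. Let $\mathcal H(x,q)=b(x)\cdot q+\frac12q\cdot A(x)q$, and solve backwards

$$\dot\xi=-\nabla_q\mathcal H,\qquad\dot q=\nabla_x\mathcal H,\qquad(\xi,q)(h)=(y,\nabla\psi(y)).$$

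For small $h$ we have, uniformly in $y$,

$$q=\nabla\psi(y)+O(h),\qquad D_y\xi=I+O(h),\qquad D_yq=\nabla^2\psi(y)+O(h).$$

So $y\mapsto\xi(t;y)$ is a global diffeomorphism. The method of characteristics gives a classical solution of $\partial_tW=\mathcal H(x,\nabla W)$ with $W(h)=\psi$ and $\nabla W(t,\xi)=q$.

Along any controlled path,

$$\frac d{dt}W(t,\xi)+\frac12|\alpha|^2=\frac12|\alpha+\sigma^T\nabla W|^2 .$$

Thus $Q\psi=W(0)$, and the characteristics are optimal. Put $\mathcal X(y)=\xi(0;y)$, and let $P^\psi_x$ be the Dirac mass at $\mathcal X^{-1}(x)$. Its excess is zero, and $aP^\psi=(a\circ\mathcal X)\det D\mathcal X$.

Integrating the equations for $\xi$ and $D_y\xi$ gives

$$|\mathcal X-y-hV|+|D\mathcal X-I-hDV|\le Ch^2\langle y\rangle.$$

Together with $D\mathcal X=I+O(h)$, this proves (C2) and (C3). ∎

### B.2 Quadratic costs

*Proof of Theorem 3.3.* Replacing $r$ by $r+h^2$, we may assume $r>0$. Put

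$$\mathcal Tx=Lx-hG\beta(x),\qquad\tilde\beta=\beta+SG^T\nabla\psi(\mathcal Tx),\qquad\mathcal Yx=Lx-hG\tilde\beta(x)=:x-hV_k(x).$$

The quantities $D\tilde\beta$, $D^2\tilde\beta$, $|\tilde\beta||\nabla S|$ and $G^{-1}D\mathcal Y\,G$ are bounded. The map $\mathcal Y$ is a diffeomorphism, and $|V_k-V|+|DV_k-DV|\le o(1)\langle x\rangle$.

Let $\tilde c(x,y)=|G^{-1}(y-\mathcal Yx)|^2_{S(x)}$. Expanding $\psi$ at $\mathcal Tx$ and completing the square gives

$$c+2h\psi(y)=\tilde c+(\text{a function of }x)+O(h\tilde c+h^3).$$

Hence

$$2h\,\mathcal E_x(\pi,\psi)\le(1+Ch)\int\tilde c\,d\pi+\varepsilon H(\pi)+\varepsilon\log\int e^{-(1-Ch)\tilde c/\varepsilon}d\Lambda+Ch^3, \tag{B.1}$$

where the terms containing $\varepsilon$ are omitted if $\varepsilon=0$.

For $s\ge r$, define

$$\Omega(x,y)=\frac{G^{-1}(y-\mathcal Yx)}s,\qquad\mathsf k(x,y)=\frac{N_{S(x)}(\Omega)}{s^d|\det G|},\qquad P^\circ_x=\frac{\mathsf k(x,\cdot)\Lambda}{Z(x)},$$

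where $Z(x)$ is the normalisation. Comparing each node with its cell gives, for fixed $\alpha>0$,

$$\int e^{-\alpha|\Omega|^2}\Lambda(dy)\asymp s^d|\det G|. \tag{B.2}$$

If $s=\sqrt\varepsilon\ge r$, then (B.1) and (B.2) imply

$$\mathcal E_x(\pi,\psi)\le\theta\,\mathrm{KL}(\pi\,|\,P_x^\circ)+C\Big(\int\tilde c\,d\pi+\varepsilon+h^2\Big), \tag{B.3}$$

where $\mathrm{KL}$ is the relative entropy.

*Step 1: transport by $P^\circ$.* Let $s^2=o(h)$. We show that $P^\circ$ satisfies (C2) and (C3) in three situations:

- $\Lambda$ is Lebesgue measure;
- $X$ is a lattice and $r^2|\log h|=o(s^2)$;
- $X$ is an invariant lattice and $r=o(s)$.

In the lattice cases, the lattices $G^{-1}X/s$ and $\Gamma=G^{-1}LX/s$ have covering radius $O(r/s)$. Let $\eta=Ce^{-s^2/(Cr^2)}$ be the error in Lemma A.1. Then $\eta=o(h)$ in the second situation, and $\eta\to0$ in the third. In the first, read sums as integrals and put $\eta=0$.

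Fix $y\in X$. Put $x_0=\mathcal Y^{-1}y$ and substitute $x=x_0-sL^{-1}G\xi$. Then $\xi$ ranges over a translate $\zeta+\Gamma$, and $\Omega=\xi+\Delta$, where

$$\Delta=\frac hs\big(\tilde\beta(x)-\tilde\beta(x_0)\big)=-hJ\xi+O(hs|\xi|^2),\qquad J=D\tilde\beta(x_0)L^{-1}G .$$

Also $|\Delta|\le Ch|\xi|$. We have

$$aP^\circ(y)=|\det L|^{-1}\,\mathcal S_\zeta\big[a(x)N_{S(x)}(\xi+\Delta)/Z(x)\big].$$

In the invariant case we may take $\zeta=h\tilde\beta(x_0)/s$. Moreover $Z(x)=\Theta(S(x),\zeta+\Delta)$, where $\Theta(S,\zeta)=\mathcal S_\zeta N_S$ is within $O(\eta)$ of $1$ in $C^2$. In the other two cases $Z=1+o(h)$, and we replace it by $\Theta\equiv1$.

Let a subscript $0$ denote values at $x_0$ and $\Delta=0$. Taylor expansion in $(a,S,\Delta)$ shows that the summand is

$$\frac{a_0}{\Theta_0}N_{S_0}(\xi)+sF(\xi)-h\frac{a_0}{\Theta_0}\nabla N_{S_0}(\xi)\cdot J\xi+O\big((\eta h+s^2+h^2)e^{-|\xi|^2/C}\big).$$

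Here $F$ is an odd polynomial times $N_{S_0}$, with coefficients $O(|\nabla a(x_0)|+|\nabla S(x_0)|)$.

In the invariant case the first term sums to exactly $a_0$. By the second part of Lemma A.1, the second term sums to $O(\eta h)$, since $|\tilde\beta|(|\nabla a|+|\nabla S|)$ is bounded. In the other cases these two terms sum to $a_0+O(\eta)$. In all cases the third term sums to $ha_0\operatorname{tr}J+O(\eta h)$. Therefore, uniformly in $y$,

$$aP^\circ(y)=a(x_0)\big(1+h\operatorname{div}V_k(x_0)\big)+o(h). \tag{B.4}$$

Since $x_0=y+hV_k(x_0)$, this gives (C2) and the first part of (C3). By Lemma A.1, $P_x^\circ$ has mean $\mathcal Yx+o(h)\langle x\rangle$. Its variance is $O(s^2)$. This gives the second part of (C3).

If $s=\sqrt\varepsilon$, then (B.3) bounds the excess of $P^\circ$ by $C(\varepsilon+h^2)=o(h)$. In cases 2 and 3, split the sequence according to which of the two terms in the bound on $r$ is larger. One part is now settled, and the other falls under case 1.

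*Step 2: arbitrary meshes.* Let $r=o(h)$ and $s=\max(r,\sqrt\varepsilon)$. Define the density of $P_x^\psi$ at $y$ to be the average of $\mathsf k$ over the cells of $x$ and $y$. This is a Markov kernel.

Passing between a node and a point of its cell produces errors $O(r)=o(h)$. So (B.4), (C2) and (C3) follow from the Lebesgue case of Step 1.

Over these cells, $\Omega$ changes by $O(r/s)$ and $S$ changes by $O(r)$. The density is therefore $e^\gamma\mathsf k$, with

$$|\gamma|\le C\frac rs(1+|\Omega|)+Cr|\Omega|^2 .$$

If $s=\sqrt\varepsilon$, the inequality $\log Z\le Z-1$ gives

$$\mathrm{KL}(P_x^\psi\,|\,P_x^\circ)\le\int(\gamma e^\gamma+1-e^\gamma)\,\mathsf k\,d\Lambda\le Cr^2/\varepsilon .$$

By (B.3), the excess is at most $C(r^2/h+\varepsilon+h^2)=o(h)$.

If $s=r$, then $\int\tilde c\,dP_x^\psi\le Cr^2$, and the density is at most $C/(s^d|\det G|)$. By (B.2), the last integral in (B.1) is at most $Cs^d|\det G|$. The excess is thus at most $C(r^2/h+h^2)=o(h)$.

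*Step 3: necessity.* Put $A_k=GSG^T$ and $\alpha_k=(A_k)_{ii}\to A_{ii}$, and let $e_i$ be the $i$th basis vector. Completing the square gives

$$\mathcal H_k(te_i)=\frac{\alpha_kt^2}2-\frac{\Psi(ht\sqrt{\alpha_k})}{2h^2}.$$

Here $\Psi$ is as in Lemma A.2, for $\Gamma=A_k^{-1/2}X$ and $e=A_k^{1/2}e_i/\sqrt{\alpha_k}$. These satisfy $e\cdot\Gamma=\alpha_k^{-1/2}\delta_i\mathbb Z$.

Suppose that $h+\sqrt\varepsilon\le C\delta_i$ along a subsequence. For a small fixed $t\neq0$, the lemma gives $\mathcal H_k(te_i)\le(1-c_0)\alpha_kt^2/2$ with $c_0>0$. This contradicts Lemma 5.4. ∎

*Proof of Proposition 3.4.* Take $f=0$, $p(s)=\tau s^2$ and $\rho_0\in C_c^\infty$. Put

$$l=\delta_x/h,\qquad z=(x'-x)/h\in l\mathbb Z,\qquad\mathsf d(v)=\operatorname{dist}(v,l\mathbb Z).$$

Subtracting $3\mathsf d(v)^2$ from the cost does not change the scheme. It leaves

$$\hat c=4\big|v'-z+\tfrac12(v-z)\big|^2+3\big(|v-z|^2-\mathsf d(v)^2\big)\ge0 .$$

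On $E=\{\mathsf d(v')\ge3l/8\}$ we have $\hat c\ge l^2/64$. Indeed, use the first term if $|v-z|\le5l/8$, and the second term otherwise.

Let $s=\delta_v+\sqrt\varepsilon=o(\sqrt h)$. As a competitor, choose $z$ nearest to $v$, and choose $v'$ uniformly among the nodes within distance $s$ of $z-(v-z)/2$. This kernel has $\hat c\le4s^2$, density at most $1/(\delta_xs)$, and $1P\le C$.

On the other hand, every $\pi$ satisfies

$$\tfrac12\int\hat c\,d\pi+\varepsilon H(\pi)\ge-\varepsilon\log\int e^{-\hat c/2\varepsilon}d\Lambda\ge-\varepsilon\log(C\delta_xs).$$

Minimality in the first step therefore gives

$$\frac{l^2}{256h}\,\rho^1(E)\le\frac{Cs^2}h+C\tau .$$

Convergence would imply $\rho^1\circ\iota\to\rho_0$ in $L^1$, and hence $\rho^1(E)\to1/4$. This is impossible for small $\tau$. ∎

### B.3 The optimal mesh condition

*Proof of Theorem 3.5. Part 1.* Suppose first that $b$ is bounded and $A$ is uniformly positive definite. Split the sequence according to whether $\theta/h\le((h+\theta)/\delta)^{1/2}$. Where this holds we have $\delta=o(h)$, and Theorem 3.3 applies.

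Otherwise $h+\delta=o(\theta)$. We can then choose $l\in\delta\mathbb N$ with $\sqrt{h\theta}\ll l\ll\theta$. Put $\mathsf q=h\theta/l^2\to0$.

The cone generated by the matrices $z\otimes z$, $z\in\mathbb Z^d$, is dense in the positive semi-definite cone. So there is a finite symmetric set $\mathcal Z\subset\mathbb Z^d\setminus\{0\}$ whose cone contains the closure of the range of $A$ in its interior.

Let $Y(x)$ minimise $\sum_{z\in\mathcal Z}e^{z\cdot Yz}-\operatorname{tr}(YA(x))$ over symmetric matrices, and put $\alpha_z=e^{z\cdot Yz}$. Then $\alpha_z=\alpha_{-z}\in C_b^\infty$ and $A=\sum_z\alpha_z\,z\otimes z$. Define

$$c(x,x)=0,\qquad c(x,x+lz)=-\varepsilon\log(\mathsf q\,\alpha_z(x))+2hl\,z\cdot A(x)^{-1}b(x)\quad(z\in\mathcal Z), \tag{B.5}$$

and $c=+\infty$ otherwise. This cost is non-negative for large $k$.

Let $P^\psi_x$ be the minimiser of $\mathcal J_x(\cdot,\psi)$, so that its excess is zero. The probability of the jump $lz$ is

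$$P_z(x)=\frac{\mathsf q\,\alpha_z}{Z}\Big(1-\frac l\theta z\cdot A^{-1}V+O(l^2/\theta^2)\Big),\qquad Z=1+O(\mathsf q),$$

with errors bounded in $C^2$. Hence $\sum_zlzP_z=-hV+o(h)$ in $C^1$. It follows that

$$aP^\psi(y)-a(y)=\sum_z\big[(aP_z)(y-lz)-(aP_z)(y)\big]=h\operatorname{div}(aV)+o(h)+O(\mathsf ql^2).$$

The second moment of the jump is also $O(\mathsf ql^2)$. Since $\mathsf ql^2=h\theta=o(h)$, this proves (C2) and (C3).

For general coefficients, apply these constructions to $\chi(x/j)b$ and $A+I/j$. This changes $\operatorname{div}(aV)$ by at most $C\langle y\rangle/j$. For $k$ large in terms of $j$, the constant in (C3) depends only on the growth and the Lipschitz constant of the velocity field, which are bounded uniformly in $j$. Remark 2.4 applies.

*Part 2.* Say $A_{11}>0$, and suppose that $h+\theta\le C\delta$ along a subsequence. We may assume that $h/\delta$ and $\theta/\delta$ converge.

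Put $F_k(t)=\mathcal H_k(te_1)$. By Theorem 2.6 and convexity, $F_k'\to b_1+A_{11}t$ locally uniformly. Under $\pi_{te_1}$, the integer $-z_1/\delta$ has mean $hF_k'/\delta$ and variance $h\theta F_k''/\delta^2$. The variance of an integer-valued variable is at least half the distance from its mean to $\mathbb Z$. So, for almost every $t$,

$$\operatorname{dist}(hF_k'/\delta,\mathbb Z)\le2h\theta F_k''/\delta^2 .$$

There are three cases.

- If $h/\delta\to0$, divide by $h/\delta$ and pass to the limit in distributions. This gives $|b_1+A_{11}t|\le C$ for all $t$.
- If $h/\delta\to\alpha>0$ and $\theta/\delta\to0$, then $\alpha(b_1+A_{11}t)\in\mathbb Z$ for all $t$.
- If both limits are positive, the moment generating function of $z_1/\delta$ under $\pi_0$ converges to that of a non-degenerate Gaussian. That Gaussian would be supported on $\mathbb Z$.

Each conclusion is impossible. ∎
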